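\documentclass[final,3p,times,numbers,sort&compress]{elsarticle}
\usepackage{amsthm,amsfonts,mathtools,amssymb}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hk}{\mathsf{H}}
\newcommand{\Tp}{\mathsf{T}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\begin{frontmatter}

\title{The Yamazaki--Hori solution for real deformation parameter and its ring singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Yamazaki--Hori solution of the Ernst equation is extended to every real $\delta>0$ by means of two explicit Fredholm determinants. The extension belongs to a family depending on an arbitrary function, in which different functions give different potentials. Nakamura's Toda equation and the four bilinear Ernst equations, recently established for integer $\delta$, are shown to hold for all $\delta$. We then determine all ergosurfaces and ring singularities in the exterior region, for every $\delta>0$ and $0<p<1$. The number of ergosurfaces is the integer nearest to $\delta$ if $p\ge|\sin\pi\delta|$, and is infinite otherwise. Every ring singularity lies in the equatorial plane. There are infinitely many rings if $p<-\sin\pi\delta$, and exactly $\lfloor\delta/2+1/4\rfloor$ in all other cases.
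\end{abstract}

\end{frontmatter}

\section{Introduction}

A stationary axisymmetric vacuum metric
\begin{align}
ds^2=f(dt-\omega\,d\varphi)^2-\rho^2f^{-1}d\varphi^2-e^{\mu}(d\rho^2+dz^2)\label{metric}
\end{align}
is determined, up to quadratures, by a solution of the Ernst equation \cite{Ernst}:
\begin{align}
(\xi\xi^*-1)\nabla^2\xi=2\xi^*(\nabla\xi)^2,\qquad E=\frac{\xi-1}{\xi+1},\qquad f=\re E.\label{ernst}
\end{align}
We use the prolate spheroidal coordinates $(x,y)$ and Cosgrove's variable $\eta$:
\begin{align}
\rho=\sqrt{(x^2-1)(1-y^2)},\qquad z=xy,\qquad \eta=\frac{x^2-1}{1-y^2}.
\end{align}
The exterior region is $x>1$, $|y|\le1$. An ergosurface is a component of the set $|\xi|=1$. A ring singularity is a point of the half-plane $\rho>0$ at which $\xi=-1$, so that $E$ is infinite.

The Kerr metric has $\xi_1=px-\mi qy$, with $p^2+q^2=1$. Tomimatsu and Sato \cite{TS} found rational solutions $\xi_\delta$ for $\delta=2,3,4$. Yamazaki and Hori \cite{YH} gave a Hankel determinant formula for all positive integers $\delta=n$, which was simplified by Vein \cite{Vein}. Melikyan \cite{M} unified the two formulas in a representation containing an arbitrary function. That function changes the determinant representation but not the potential, and $\delta$ remains an integer because it fixes the order of the determinant. The restriction to integers also applies to Nakamura's conjecture \cite{Nak,FKY}, which relates $\xi_n$ to the Toda molecule, and to the bilinear equations of Nakamura and Ohta \cite{NO}. Both were recently proved for all $n$ by Melikyan and Pinzul \cite{MP1,MP2,MP3}.

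Solutions with continuous $\delta$ were first constructed by Cosgrove \cite{Cos}, and were studied later by Hori \cite{Hori}. Cosgrove's construction requires a solution of the Painlev\'e VI type equation
\begin{align}
\left[\eta(1+\eta)H_4''\right]^2=4H_4'\,(\eta H_4'-H_4)\left[-\delta^2+H_4-(1+\eta)H_4'\right],\qquad H_4=\frac{\delta^2}{p^2}+O(\eta^{-1})\quad(\eta\to\infty),\label{cosgrove}
\end{align}
followed by the solution of a linear equation whose coefficients contain $H_4$. For integer $\delta$, Dale solved \eqref{cosgrove} and counted the ergosurfaces (see \cite{Dale,SM}). The ring singularities are known from the explicit formulas for small integer $\delta$ \cite{TS,KH,Batic}. We know of no proof, even for all integers, that they are confined to the equatorial plane.

In this paper we remove the restriction to integers and determine the singular set. Theorem~\ref{thm:h} gives a determinant solution which depends essentially on an arbitrary function $h$. Theorem~\ref{thm:toda} shows that a constant $h=\delta$ continues the Yamazaki--Hori solution, together with its Toda and bilinear equations, to real $\delta$. Our main result, Theorem~\ref{thm:main}, locates and counts the ergosurfaces and ring singularities for every $\delta>0$. As a corollary, we solve \eqref{cosgrove} in closed form for every $\delta$.\footnote{The existence of solutions with non-integer $\delta$ is due to Cosgrove. To our recollection, the combination $p^{-1}\sin\pi\delta$ also occurs in his discussion of the surface $x=1$ in \cite{Cos}. We have not been able to re-examine that paper, and claim no priority for the threshold $p=|\sin\pi\delta|$ itself.}

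Section~\ref{sec:known} states the known results that we use. Section~\ref{sec:h} constructs the $h$-dependent solution, and Section~\ref{sec:toda} treats constant $h$. Section~\ref{sec:hankel} studies an infinite Hankel matrix depending only on $\eta$. Section~\ref{sec:sing} uses its spectrum to find the singularities and to solve Cosgrove's equation. Throughout,
\begin{align}
0<p<1,\qquad p^2+q^2=1,\qquad w=p+\mi q,\qquad c=\mi q/p.
\end{align}

\section{Yamazaki--Hori solution}\label{sec:known}

Let $L_\pm=(x^2-1)\partial_x\pm(y^2-1)\partial_y$. Nakamura's determinants are
\begin{align}
g_n=\det\big(L_+^iL_-^j\xi_1\big)_{0\le i,j<n},\qquad f_n=\det\big(L_+^iL_-^j\xi_1\big)_{1\le i,j<n},\label{wronskian}
\end{align}
with $f_1=1$. In terms of the Hirota derivatives $D_x,D_y$, the bilinear Ernst equations for a pair $(G,F)$ are
\begin{align}
\begin{aligned}
&D_x(G\cdot F-G^*\cdot F^*)=0,&\qquad &D_y(G\cdot F+G^*\cdot F^*)=0,\\
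&\mathcal B_\delta(G^*\cdot F)=0,& &\mathcal B_\delta(G^*\cdot G+F^*\cdot F)=0.
\end{aligned}\label{bilinear}
\end{align}
Here $\mathcal B_\delta=(x^2-1)D_x^2+(y^2-1)D_y^2+2x\partial_x+2y\partial_y-2\delta^2$, and the ordinary derivatives act on the product.

\begin{theorem}[Melikyan and Pinzul \cite{MP2,MP3}]\label{thm:MP}
For every positive integer $n$, the Yamazaki--Hori potential equals $g_n/f_n$, and $(g_n,f_n)$ satisfies \eqref{bilinear} with $\delta=n$.
\end{theorem}

\begin{theorem}[Dale; see \cite{Dale} and {\cite[Sections 2 and 3]{SM}}]\label{thm:Dale}
Let
\[
A_n(\eta)=\det\left(\frac{\eta^{i+j+1}+(-1)^{i+j}(1-p^{-2})}{i+j+1}\right)_{0\le i,j<n}.
\]
Then $H_4=\eta(1+\eta)\,\partial_\eta\ln|A_n/(1+\eta)^{n^2}|$ solves \eqref{cosgrove} with $\delta=n$. The ergosurfaces of the Yamazaki--Hori solution in the exterior region are given by the positive zeros of $A_n$.
\end{theorem}

\begin{theorem}[Chru\'sciel, Greuel, Meinel and Szybka \cite{CGMS}]\label{thm:CGMS}
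Suppose that $E$ is a real-analytic solution of the Ernst equation near a point with $\rho>0$, and that $\re E\not\equiv0$. Then the metric \eqref{metric} is smooth and Lorentzian near that point, even if $\re E$ vanishes there.
\end{theorem}

Theorem~\ref{thm:MP} is needed only for the comparison with the Yamazaki--Hori formula and for \eqref{bilinear}. Theorem~\ref{thm:Dale} is needed only for Corollary~\ref{cor}.

\section{$h$-dependent Fredholm solution to the Ernst equation}\label{sec:h}

We use the Riemann--Hilbert method \cite{HE,Ward}, reduced to a scalar integral equation in the spirit of Sibgatullin \cite{Sib}. The result is a continuous analogue of the determinant formulas for solitons on a static background \cite{Neu,DH}.

Put $x=\coth X$ and $y=\tanh Y$, and define
\begin{align}
k(\lambda)=z+\frac\rho2\left(\lambda-\frac1\lambda\right),\qquad a=e^{X-Y},\qquad b=e^{-X-Y}.
\end{align}
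The function $k$ maps $I=[b,a]$ onto $[-1,1]$ and is invariant under $\lambda\mapsto-1/\lambda$. A tilde will denote composition with this involution, and $\tilde I=[-1/b,-1/a]$. For a nonzero real $h\in L^1[-1,1]$, set
\begin{align}
R(\lambda)=\exp\left(-\int_b^a\frac{h(k(t))\,dt}{\lambda-t}\right),\qquad \chi=\frac{R}{\tilde R},\qquad U=\frac12\int_{-1}^1\frac{h(k)\,dk}{\sqrt{\rho^2+(z-k)^2}}.
\end{align}
Then $R(\infty)=1$. Also $R(0)=e^{2U}$, because $dt/t=dk/\sqrt{\rho^2+(z-k)^2}$. Let $\Gamma$ be a positively oriented circle around $I$ in the half-plane $\re\lambda>0$, and define
\begin{align}
D_\pm=\sum_{d=0}^\infty\frac{(\mp c)^d}{d!}\oint_\Gamma\!\cdots\!\oint_\Gamma\det\left(\frac1{1+\lambda_i\lambda_j}\right)_{1\le i,j\le d}\ \prod_{i=1}^d\lambda_i^{\pm1}\chi(\lambda_i)\frac{d\lambda_i}{2\pi\mi}.\label{D}
\end{align}
These are the Fredholm determinants $\det(1+K_\pm)$ of the kernels
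\begin{align}
K_+(\lambda,t)=-\frac{c\,\lambda\,\chi(t)}{1+\lambda t},\qquad K_-(\lambda,t)=\frac{c\,\chi(t)}{t(1+\lambda t)},\qquad K_--K_+=\frac{c\,\chi(t)}t,\label{kernels}
\end{align}
taken with the measure $dt/2\pi\mi$ on $\Gamma$. They do not depend on $\Gamma$. By Hadamard's inequality, they are real-analytic in $\rho>0$.

\begin{theorem}\label{thm:h}
The function
\begin{align}
\xi=w\,\frac{e^{U}D_++e^{-U}D_-}{e^{U}D_+-e^{-U}D_-}\label{xi}
\end{align}
solves the Ernst equation. Near the half-axis $\rho=0$, $z>1$, the functions $D_\pm$ are analytic in $(\rho^2,z)$. On that half-axis, $D_+=1$ and
\begin{align}
\xi=p\coth U-\mi q.\label{axis}
\end{align}
In particular, different functions $h$ give different potentials.
\end{theorem}

We write $\xi=w(1+\E)/(1-\E)$, where $\E=e^{-2U}D_-/D_+$. The proof rests on the equation $(1+K_+)m=m_0$ with a constant right-hand side, that is,
\begin{align}
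m(\lambda)=m_0+c\oint_\Gamma\frac{\lambda\,\chi(t)m(t)}{1+\lambda t}\frac{dt}{2\pi\mi}.\label{inteq}
\end{align}
Shrinking $\Gamma$ continues any solution holomorphically to the Riemann sphere minus $\tilde I$, and $m(0)=m_0$. By \eqref{kernels}, $(K_--K_+)m=m(\infty)-m(0)$. The determinant formula for a rank-one perturbation and the Fredholm alternative therefore give three facts:
\begin{itemize}
\item[(F1)] If $D_+\ne0$, the solution with $m_0=1$ has $m(\infty)=D_-/D_+$.
\item[(F2)] If $D_+=0$, there is a solution $m\ne0$ with $m(0)=0$.
\item[(F3)] If $D_-=0$, there is a solution $m\ne0$ with $m(\infty)=0$.
\end{itemize}
Next, the identity $k(\lambda)-k(t)=\rho(\lambda-t)(1+\lambda t)/(2\lambda t)$ shows that
\begin{align}
\phi:=e^{-2U}R\tilde R=\exp\left(-\int_{-1}^1\frac{h(k')\,dk'}{k(\lambda)-k'}\right)\qquad\text{and}\qquad J:=\frac1p\begin{pmatrix}\phi&q\\q&\phi^{-1}\end{pmatrix}
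\end{align}
depend only on $k$. Note that $\det J=1$, and that $\phi=1$ at $\lambda=0,\infty$. Below, $\sigma_2$ and $\sigma_3$ are Pauli matrices.

\begin{lemma}\label{lem:V}
If $m$ solves \eqref{inteq}, then the vector $V$ with components
\[
V_1=m/\tilde R,\qquad V_2=\mi p\,e^{-2U}\tilde R\,(\tilde m+c\chi m)
\]
is holomorphic off $\tilde I$ and satisfies $JV=\sigma_2\tilde V$. In particular, $JV$ is holomorphic off $I$, and
\begin{align}
\begin{aligned}
V_1(0)&=m(0),&\qquad V_2(0)&=\mi pV_1(\infty)-qV_1(0),\\
V_1(\infty)&=e^{-2U}m(\infty),& V_2(\infty)&=\mi pV_1(0)-qV_1(\infty).
\end{aligned}\label{values}
\end{align}
\end{lemma}

\begin{proof}
Outside $\Gamma$ we have $\tilde m(\lambda)=m_0+c\oint_\Gamma\chi(t)m(t)(t-\lambda)^{-1}dt/2\pi\mi$. Inside $\Gamma$ the same expression equals $\tilde m+c\chi m$, which is therefore holomorphic across $I$. Since $\mi pc=-q$, the definition of $V$ gives
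\[
qV_1+\phi^{-1}V_2=\mi p\tilde V_1.
\]
Applying the involution and eliminating $\tilde V_1$, we obtain $\phi V_1+qV_2=-\mi p\tilde V_2$. These are the two components of $JV=\sigma_2\tilde V$.
\end{proof}

The vector $V^\sharp(\lambda)=V(\lambda^*)^*$ satisfies $JV^\sharp=-\sigma_2\tilde V^\sharp$. Hence the matrix $\Psi=(V,V^\sharp)$ obeys $J\Psi=\sigma_2\tilde\Psi\sigma_3$. Its determinant is invariant under the involution, so it is holomorphic on the whole sphere and is constant in $\lambda$. By \eqref{values},
\begin{align}
\det\Psi=-2\mi p\,e^{-2U}\re\big(m(0)^*m(\infty)\big).\label{detPsi}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:h}]
The point of $I$ lying over $k$ is $t=\rho/\big(z-k+\sqrt{\rho^2+(z-k)^2}\big)$. For $z>1$, substitute $\lambda_i=\rho\hat\lambda_i$ in \eqref{D}. The integrands become analytic in $(\rho^2,z)$ near $\rho=0$, on a fixed contour. At $\rho=0$ we have $\tilde R=1$, the kernel $K_+$ vanishes, and $K_-$ has rank one. Thus
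\[
D_+=1,\qquad D_-=1+c\oint R\,\frac{d\hat\lambda}{2\pi\mi\hat\lambda}=1+c\,(1-e^{2U}).
\]
This proves \eqref{axis}. On the axis, $2U$ is the Cauchy transform of $h$, which determines $h$.

On the axis we also have $\re\E=e^{-2U}$. The open set where $D_+\neq0$ and $\re\E\ne0$ is therefore nonempty, and by analyticity it suffices to prove the Ernst equation there. Take $m_0=1$. By (F1) and \eqref{detPsi}, the matrix $\Psi$ is invertible. Put
\[
\Phi=\Psi\,\Psi(0)^{-1}=1+\lambda Q+O(\lambda^2).
\]
By \eqref{values}, $V(0)=(1,\tau)^T$ with $\tau=\mi p\E-q$, so that
\[
M:=(J\Phi)(\infty)=\sigma_2\Psi(0)\sigma_3\Psi(0)^{-1}=\frac1{\im\tau}\begin{pmatrix}|\tau|^2&-\re\tau\\-\re\tau&1\end{pmatrix}.
\]
The vector fields
\[
Z_1=\lambda\partial_z-\partial_\rho-\frac\lambda\rho\partial_\lambda,\qquad Z_2=\frac1\lambda\partial_z+\partial_\rho-\frac\lambda\rho\partial_\lambda
\]
annihilate $k$, and hence $J$. Therefore $\Phi^{-1}Z_i\Phi=(J\Phi)^{-1}Z_i(J\Phi)$ is holomorphic across both cuts. Near $\lambda=0$, these two matrices are $-\lambda(Q_\rho+Q/\rho)+O(\lambda^2)$ and $Q_z+O(\lambda)$. Near infinity, they are $\lambda M^{-1}M_z+O(1)$ and $M^{-1}M_\rho+O(1/\lambda)$. Liouville's theorem gives $\rho M^{-1}M_z=-(\rho Q)_\rho$ and $\rho M^{-1}M_\rho=(\rho Q)_z$. Hence
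\[
(\rho M^{-1}M_\rho)_\rho+(\rho M^{-1}M_z)_z=0.
\]
This is the standard matrix form of the equation $(\re E)\nabla^2E=(\nabla E)^2$ for $E=-\mi\tau=p\E+\mi q$. Consequently $\E$ solves the same equation, and $(1+\E)/(1-\E)$ solves \eqref{ernst}. Multiplication by the constant phase $w$ preserves \eqref{ernst}.
\end{proof}

\section{Nakamura's relations for real $\delta$}\label{sec:toda}

From now on, $h$ is a constant $\delta$. Then
\begin{align}
U=\delta X,\qquad R=\left(\frac{\lambda-a}{\lambda-b}\right)^{\delta},\qquad \chi=\left[\frac{(\lambda-a)(1+b\lambda)}{(\lambda-b)(1+a\lambda)}\right]^\delta.
\end{align}
The potential \eqref{xi} becomes $\xi_\delta=G_\delta/F_\delta$, where
\begin{align}
G_\delta=\frac{(x^2-1)^{\delta^2/2}}2\left(e^{\delta X}D_++e^{-\delta X}D_-\right),\qquad
F_\delta=\frac{(x^2-1)^{\delta^2/2}}{2w}\left(e^{\delta X}D_+-e^{-\delta X}D_-\right).
\end{align}

\begin{theorem}\label{thm:toda}
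\leavevmode
\begin{itemize}
\item[(a)] For every positive integer $n$, we have $(g_n,f_n)=N_n(G_n,F_n)$, where $N_n=p^n\prod_{i<n}(i!)^2$. Thus $\xi_n$ is the Yamazaki--Hori solution.
\item[(b)] For every real $\delta$, the pair $(G_\delta,F_\delta)$ satisfies \eqref{bilinear}. For every constant $s$, the functions $T_\delta=G_\delta+sF_\delta$ satisfy the Toda equation
\begin{align}
T_\delta\,L_+L_-T_\delta-(L_+T_\delta)(L_-T_\delta)=\delta^2\,T_{\delta+1}T_{\delta-1}.\label{toda}
\end{align}
\item[(c)] The functions $G_\delta$ and $F_\delta$ are analytic in the exterior region, and $y\mapsto-y$ takes them to their complex conjugates. For $\delta>0$, we have $\xi_\delta=px/\delta+O(1)$ as $x\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $\Theta(a,b)=(a+b)/(a-b)$. Then
\[
\xi_1=p\,\Theta(a,b)+\mi q\,\Theta(a,-1/b),\qquad L_+=2b\,\partial_b,\qquad L_-=-2a\,\partial_a.
\]
For distinct points $a_i$ near $a$ and distinct points $b_j$ near $b$, with $1\le i,j\le n$, we have
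\begin{align}
\det\big(\Theta(a_i,b_j)+s'\big)=2^{n-1}\Big[(1+s')\prod a_i+(1-s')\prod b_j\Big]\det\frac1{a_i-b_j}.\label{frobenius}
\end{align}
Indeed, both sides are affine in $s'$, and they agree at $s'=\pm1$.

Expand $\det(\xi_1(a_i,b_j)+s)$ by columns, with $s'=s/w$. The result is a sum over subsets $S\subset\{1,\dots,n\}$. The term for $S$ is $p^nc^{|S|}$ times \eqref{frobenius}, with $b_j$ replaced by $-1/b_j$ for $j\in S$. This replacement multiplies $\prod b_j$ by $\prod_{j\in S}(-b_j^{-2})$. By Cauchy's product formula, it multiplies the last determinant in \eqref{frobenius} by
\[
\det\left(\frac1{1+b_jb_l}\right)_{j,l\in S}\ \prod_{j\in S}\Big(-b_j\operatorname*{Res}_{\lambda=b_j}\chi\Big),
\]
where now $\chi=R/\tilde R$ with $R=\prod_i(\lambda-a_i)/(\lambda-b_i)$. The two resulting sums over $S$ are the residue evaluations of \eqref{D} for this $\chi$. Hence
\[
\det\big(\xi_1(a_i,b_j)+s\big)=2^{n-1}p^n\Big[\Big(1+\frac sw\Big)D_+\prod a_i+\Big(1-\frac sw\Big)D_-\prod b_j\Big]\det\frac1{a_i-b_j}.
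\]
Divide by the Vandermonde determinants of the $\ln a_i$ and of the $\ln b_j$, and let $a_i\to a$, $b_j\to b$. The left side tends to $(-4)^{-n(n-1)/2}(g_n+sf_n)/\prod_{i<n}(i!)^2$. The Cauchy determinant contributes $(-ab)^{n(n-1)/2}(a-b)^{-n^2}$. Since $4ab/(a-b)^2=x^2-1$, we obtain $g_n+sf_n=N_nT_n$.

(b) For $\delta=n$, equations \eqref{bilinear} follow from (a) and Theorem~\ref{thm:MP}. Equation \eqref{toda} is then Jacobi's identity for the two-directional Wronskian of $\xi_1+s$, because $N_{n+1}N_{n-1}=n^2N_n^2$.

To pass to real $\delta$, take for $\Gamma$ a fixed circle around $e^{-Y}$. Then $D_\pm$ are analytic in $X$ near $X=0$. In each variable, the integrand of \eqref{D} is holomorphic inside $\Gamma$ apart from the factor $\chi$. We may therefore replace $\chi$ by $\chi-1$. This function is $O(X)$, and its Taylor coefficients in $X$ are polynomials in $\delta$. The $d$-th term of \eqref{D} is thus $O(X^d)$, and every Taylor coefficient of $e^{\pm\delta X}D_\pm$ is a polynomial in $\delta$.

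After division by $(x^2-1)^{\delta^2}$, each of the required identities states that a Laurent series in $X$ vanishes. Its coefficients are polynomials in $\delta$ which vanish at all positive integers, so they vanish identically. Analyticity extends the identities to all $x>1$.

(c) The reflection $y\mapsto-y$ interchanges $L_+$ and $L_-$ and conjugates $\xi_1$. It therefore conjugates $g_n$ and $f_n$, and the argument in (b) extends this property to real $\delta$. Analyticity at $y=1$ follows from Theorem~\ref{thm:h}, and at $y=-1$ by reflection.

Finally, the terms with $d=1$ in \eqref{D} give $D_-/D_+=1-2c\delta X+O(X^2)$. The estimate is uniform for $0\le y\le1$, as the substitution $\lambda_i=e^{-Y}\hat\lambda_i$ shows. Hence $\E=1-2\delta Xw/p+O(X^2)$, which gives the stated asymptotics.
\end{proof}

The proof also shows that $\xi_\delta$ is the only continuation of the Yamazaki--Hori family for which the expansion of $1/\xi$ in powers of $1/x$ has coefficients polynomial in $\delta$.

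\section{A Hankel operator in Cosgrove's variable}\label{sec:hankel}

Let $\delta>0$ and $r=(1+\eta)^{-1/2}\in(0,1)$. Define
\begin{align}
u(\zeta)=(1-r/\zeta)^\delta(1-r\zeta)^{-\delta}.
\end{align}
This function has modulus one on the unit circle, and $u(1/\zeta)=1/u(\zeta)$. Let $\mathcal H_+$ and $\mathcal H_-$ be the closed spans, in $L^2$ of the circle, of the powers $\zeta^j$ with $j\ge0$ and $j<0$. Let $P_\pm$ be the corresponding projections, and put $(\W v)(\zeta)=\zeta^{-1}v(1/\zeta)$. On $\mathcal H_+$ we define
\begin{align}
\Tp v=P_+(uv),\qquad \Hk v=-\W P_-(uv),\qquad\text{so that}\qquad uv=\Tp v-\W\Hk v.\label{split}
\end{align}
In the basis $\zeta^j$, the operator $\Hk$ is the compact real Hankel matrix $(\alpha_{i+j})_{i,j\ge0}$, where
\begin{align}
\alpha_j=\delta\,\frac{(1-\delta)_j}{(j+1)!}\,r^{j+1}\,{}_2F_1\big(j+1-\delta,\delta;j+2;r^2\big)\label{entries}
\end{align}
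and $(1-\delta)_j=(1-\delta)(2-\delta)\cdots(j-\delta)$. We list its nonzero eigenvalues as $\kappa_1,\kappa_2,\dots$, with multiplicity and in order of decreasing modulus.

\begin{theorem}\label{thm:spec}
There are $n$ nonzero eigenvalues if $\delta=n$ is an integer, and infinitely many otherwise. They have the following properties.
\begin{itemize}
\item[(a)] $1>|\kappa_1|>|\kappa_2|>\cdots$.
\item[(b)] Each $|\kappa_j|$ is continuous and strictly increasing in $r$, and tends to $0$ as $r\to0$. The sign of $\kappa_j$ is that of $(1-\delta)_{j-1}$.
\item[(c)] Let $N$ be an integer nearest to $\delta$. As $r\to1$, $|\kappa_j|$ tends to $1$ if $j\le N$, and to $|\sin\pi\delta|$ if $j>N$.
\end{itemize}
\end{theorem}

The main tool is a differential operator commuting with $\Hk$, a device familiar from the work of Slepian and Pollak \cite{SP}. Write $\zeta=e^\theta$ with $|\re\theta|<-\ln r$, let a prime denote $\partial_\theta$, and set
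\[
\Delta=1+r^2-2r\cosh\theta,\qquad \Omega_{\pm\delta}=e^{\theta/2}u^{\pm1/2}.
\]

\begin{lemma}\label{lem:ode}
Every eigenspace of $\Hk$ with eigenvalue $\kappa\neq0$ has a basis of vectors $v$ with real coefficients and the following property. The functions $\psi=\Omega_\delta v$ and $\check\psi(\theta)=\psi(-\theta)$ are linearly independent solutions of
\begin{align}
(\Delta\psi')'=\left(\Lambda-\frac\Delta4+\frac{\delta^2r^2\sinh^2\theta}{\Delta}\right)\psi\label{heun}
\end{align}
for some constant $\Lambda$, and the coefficient in parentheses is positive for real $\theta$. Moreover,
\begin{align}
\Omega_{-\delta}\Tp v=\psi+\kappa\check\psi.\label{Tv}
\end{align}
\end{lemma}

\begin{proof}
Define
\[
L=\partial_\theta\,\Delta\,\partial_\theta+\frac\Delta4-\frac{\delta^2r^2\sinh^2\theta}\Delta,\qquad \mathcal L_{\pm\delta}=\Omega_{\pm\delta}^{-1}\,L\,\Omega_{\pm\delta}.
\]
Using $u'/u=\delta(1-r^2-\Delta)/\Delta$ and $4r^2\sinh^2\theta=\Delta^2-2(1+r^2)\Delta+(1-r^2)^2$, we find
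\[
\mathcal L_\delta=\partial_\theta\,\Delta\,\partial_\theta+\big[(1-\delta)\Delta+\delta(1-r^2)\big]\partial_\theta+\tfrac12(1-\delta)(\Delta+\Delta')+\tfrac12\delta(1-r^2)+\delta^2r^2.
\]
It follows that
\begin{align}
\mathcal L_\delta\zeta^j=d_j\zeta^j-r(j+1)(j+1-\delta)\zeta^{j+1}-rj(j-\delta)\zeta^{j-1},
\end{align}
where $d_j=(j+\frac12)^2+r^2(j+\frac12-\delta)^2+\frac14(1+r^2)$. This matrix is real and symmetric, and it does not couple $j=-1$ to $j=0$. Hence $\mathcal L_{\pm\delta}$ commute with $P_\pm$.

We have $\Omega_\delta=u\,\Omega_{-\delta}$ and $(\Omega_{\pm\delta}v)(-\theta)=(\Omega_{\mp\delta}\W v)(\theta)$, and $L$ is invariant under $\theta\mapsto-\theta$. Therefore $u\mathcal L_\delta=\mathcal L_{-\delta}u$ and $\W\mathcal L_{-\delta}=\mathcal L_\delta\W$. Consequently $\Hk$ commutes with $\mathcal L_\delta$ on functions holomorphic near the closed unit disc.

By \eqref{entries}, the range of $\Hk$ consists of functions holomorphic in $|\zeta|<1/r$. The eigenspace of $\kappa$ is thus a finite-dimensional invariant subspace of $\mathcal L_\delta$. It has a real basis with $\mathcal L_\delta v=\Lambda v$, which is \eqref{heun}. Equation \eqref{Tv} follows from \eqref{split}.

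On the circle $\theta=\mi\beta$ we have $\Delta\ge(1-r)^2$ and
\[
L=-\partial_\beta\,\Delta\,\partial_\beta+\frac\Delta4+\frac{\delta^2r^2\sin^2\beta}{\Delta}.
\]
Integration by parts gives $\Lambda>(1-r)^2/4$. For real $\theta$, on the other hand, $0<\Delta\le(1-r)^2$. This proves the positivity.

Finally, $\Tp$ is injective. Indeed, if $uv\in\mathcal H_-$, then $(1-r\zeta)^{-\delta}v=(1-r/\zeta)^{-\delta}uv$ lies in $\mathcal H_+\cap\mathcal H_-=\{0\}$. If $\psi$ were proportional to $\check\psi$, then $uv$ would be proportional to $\W v\in\mathcal H_-$, which is impossible.
\end{proof}

For these eigenvectors, the Wronskian $C=\Delta(\psi\check\psi'-\check\psi\psi')$ is a nonzero constant.

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
(a) We have $\|v\|^2=\|\Tp v\|^2+\|\Hk v\|^2$, and $\Tp$ is injective. Hence $|\kappa_1|<1$.

Let $v_1,v_2$ be as in Lemma~\ref{lem:ode}, with eigenvalues $\kappa$ and $\varepsilon\kappa$, where $\varepsilon=\pm1$. By \eqref{split},
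\[
\zeta\,(v_1\Tp v_2-v_2\Tp v_1)=\kappa\big[\varepsilon\,v_1(\zeta)v_2(1/\zeta)-v_2(\zeta)v_1(1/\zeta)\big].
\]
The left side contains only positive powers of $\zeta$, while $\zeta\mapsto1/\zeta$ multiplies the right side by $-\varepsilon$. Both sides therefore vanish, and $\check\psi_1/\psi_1=\varepsilon\check\psi_2/\psi_2$. Differentiation gives $C_1/\psi_1^2=\varepsilon C_2/\psi_2^2$, so $v_1$ and $v_2$ are proportional.

(b) The operator $\Hk$ is analytic in $r$ and vanishes at $r=0$. By (a), each nonzero eigenvalue $\kappa$ is locally analytic in $r$. For a normalized real eigenvector,
\[
\frac{d\kappa}{dr}=-\oint_{|\zeta|=1}\ell\,v\,(\Tp v-\kappa\W v)\frac{d\zeta}{2\pi\mi},\qquad \ell=\partial_r\ln u=\frac{\delta\,\zeta}{1-r\zeta}-\frac{\delta}{\zeta-r}.
\]
The term containing $\W v$ vanishes because $\ell(1/\zeta)=-\ell(\zeta)$. The other term equals $\delta\,v(r)\,(\Tp v)(r)$. On the other hand, \eqref{Tv} gives
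\[
\kappa C=\zeta\Delta\,\big[v(\Tp v)'-v'\,\Tp v-(u'/u)\,v\,\Tp v\big].
\]
As $\zeta\to r$, the right side tends to $-\delta r(1-r^2)\,v(r)\,(\Tp v)(r)$. Hence
\begin{align}
\frac{d\kappa}{dr}=-\frac{\kappa\,C}{r(1-r^2)}\ne0.\label{monotone}
\end{align}
It follows that if $\kappa_j$ is nonzero for all small $r$, then $|\kappa_j|$ increases strictly on all of $(0,1)$, and $\kappa_j$ keeps its sign.

It remains to examine small $r$. Cauchy's estimate on $|\zeta|=2r$ gives $|\alpha_i|\le3^\delta(2r)^{i+1}$ for $r\le1/2$. Together with \eqref{entries}, this shows that the rescaled exterior power $r^{-j^2}\wedge^j\Hk$ converges in norm as $r\to0$. The limit is $B_j$ times the projection onto $1\wedge\zeta\wedge\dots\wedge\zeta^{j-1}$, where
\[
B_j=\det\left(\frac{\delta\,(1-\delta)_{i+l}}{(i+l+1)!}\right)_{0\le i,l<j}=\delta^j\prod_{i=0}^{j-1}\frac{i!\,(1-\delta)_i(1+\delta)_i}{(i+j)!}.
\]
For $0<\delta<1$, this is the classical moment determinant of the Jacobi weight $t^{-\delta}(1-t)^\delta$, normalized to total mass $\delta$. Both sides are polynomials in $\delta$, so the formula holds in general. We conclude that
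\[
\kappa_1\cdots\kappa_j=r^{j^2}\big(B_j+o(1)\big)\qquad\text{whenever }B_j\neq0.
\]
For non-integer $\delta$, all $B_j$ are nonzero. For $\delta=n$, they are nonzero for $j\le n$, and $\Hk$ has rank at most $n$ by \eqref{entries}. The sign of $\kappa_j$ is that of $B_j/B_{j-1}$, which is that of $(1-\delta)_{j-1}$.

(c) As $r\to1$, the symbol $u$ converges boundedly to $u_*(e^{\mi\beta})=e^{\mi\delta(\pi-\beta)}$, $0<\beta<2\pi$. Hence $\Hk$ converges strongly to the corresponding operator $\Hk_*$. By the min--max principle, $\lim|\kappa_j|\ge s$ whenever $\|\Hk_*v\|\ge s\|v\|$ on some $j$-dimensional subspace.

For integers $1\le i<\delta+\frac12$, the functions $(1-\zeta)^{\delta-i}$ are linearly independent elements of $\mathcal H_+$, and
\[
u_*\,(1-\zeta)^{\delta-i}=(-\zeta)^{-i}(1-1/\zeta)^{\delta-i}\in\mathcal H_-.
\]
Thus $\Hk_*$ is isometric on their span, and $|\kappa_j|\to1$ for $j<\delta+\frac12$.

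For non-integer $\delta$, the entries of $\Hk_*$ are $\sin\pi\delta/[\pi(i+l+1-\delta)]$. Up to a Hilbert--Schmidt operator, this is $\pi^{-1}\sin\pi\delta$ times the Hilbert matrix, whose spectrum is $[0,\pi]$ \cite{Magnus}. So $\sin\pi\delta$ lies in the essential spectrum of $\Hk_*$, and $\lim|\kappa_j|\ge|\sin\pi\delta|$ for every $j$. In particular, all the limits equal $1$ when $\delta$ is a half-integer.

For the upper bound we use the elementary half of the Adamyan--Arov--Krein theorem \cite{AAK}. On the circle, $(1-r/\zeta)/(1-r\zeta)=e^{\mi\gamma}$ with $|\gamma|<\pi$. Put $\epsilon=\delta-N$, so that $|\epsilon|\le\frac12$. Then
\[
\big|u-e^{\mi N\gamma}\cos\pi\epsilon\big|^2=1-2\cos(\epsilon\gamma)\cos\pi\epsilon+\cos^2\pi\epsilon\le\sin^2\pi\delta.
\]
The Hankel operator with symbol $e^{\mi N\gamma}$ has rank at most $N$. Thus $\Hk$ lies within distance $|\sin\pi\delta|$ of an operator of rank at most $N$. Hence $|\kappa_j|\le|\sin\pi\delta|$ for $j>N$.
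\end{proof}

\section{Ergosurfaces, ring singularities and Cosgrove's differential equation}\label{sec:sing}

C\^amara and Cardoso \cite{CC} related ergosurfaces to the non-invertibility of a Toeplitz operator. In the present problem, the kernel of that operator is an eigenspace of $\Hk^2$. Lemma~\ref{lem:ode} then describes the potential along the entire ergosurface.

\begin{theorem}\label{thm:main}
Let $\delta>0$ and $0<p<1$. The following statements hold in the exterior region.
\begin{itemize}
\item[(a)] The functions $G_\delta$ and $F_\delta$ have no common zero. The ergosurfaces are the surfaces $\eta=\eta_j$, with $\eta_1>\eta_2>\cdots$, defined by $|\kappa_j|=p$. If $p\ge|\sin\pi\delta|$, their number is the integer nearest to $\delta$. Otherwise there are infinitely many, and $\eta_j\to0$.
\item[(b)] The ring singularities are exactly the equatorial points $x=\sqrt{1+\eta_j}$, $y=0$, of those ergosurfaces for which $(1-\delta)_{j-1}<0$. There are infinitely many if $p<-\sin\pi\delta$, and $\lfloor\delta/2+1/4\rfloor$ otherwise.
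\item[(c)] At each ring singularity, a polynomial curvature invariant is unbounded. Near every other point with $\rho>0$, the metric is smooth and Lorentzian.
\end{itemize}
\end{theorem}

\begin{proof}
On the axis, Theorem~\ref{thm:h} and the reflection symmetry show that $F_\delta\ne0$ and $|\xi_\delta|>1$. We may therefore assume that $\rho>0$.

\emph{Step 1: change of spectral parameter.} In terms of $a$ and $b$,
\[
r=\frac{a-b}{\sqrt{(1+a^2)(1+b^2)}}=\sin(\arctan a-\arctan b).
\]
The M\"obius transformation
\[
\zeta=\sqrt{\frac{1+a^2}{1+b^2}}\;\frac{\lambda-b}{1+a\lambda}
\]
sends $b,\,a,\,-1/b,\,-1/a$ to $0,\,r,\,1/r,\,\infty$. It sends $\lambda=0$ to a point $\zeta_0<0$. It sends $\lambda=\infty$ to a point $\zeta_\infty=e^\theta\in(r,1/r)$, where
\begin{align}
e^{2\theta}=\frac{1+a^{-2}}{1+b^2}.\label{theta}
\end{align}
Thus $\theta=0$ exactly when $ab=1$, that is, when $y=0$. Along a curve $\eta=\mathrm{const}$, the quantities $a$ and $b$ increase together, so $d\theta\ne0$. Comparing the exponents at the four branch points gives $\phi=u/u_0$, where $u_0=u(\zeta_\infty)$.

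\emph{Step 2: the homogeneous problem.} Let $\mathcal S$ be the space of vectors $V(\zeta)$, holomorphic off $[1/r,\infty]$, such that $\hat V=JV$ is holomorphic off $[0,r]$ and vanishes at $\zeta=\infty$. The first components of $\hat V=JV$ and $V=J^{-1}\hat V$ read
\[
p\hat V_1=uV_1/u_0+qV_2,\qquad pV_1=u_0\hat V_1/u-q\hat V_2.
\]
They imply $P_-(uV_1)=pu_0\hat V_1$ and $P_+(u_0\hat V_1/u)=pV_1$. Since $\Hk^2=P_+u^{-1}P_-u$, we get $\Hk^2V_1=p^2V_1$. The same equations show that $V_1=0$ forces $V=0$. By Theorem~\ref{thm:spec}(a), $\dim\mathcal S\le1$, and $\mathcal S=\{0\}$ unless $p=|\kappa_j|$ for some $j$.

Conversely, suppose that $\Hk v=\varepsilon pv$, with $\varepsilon=\pm1$ and $v\neq0$ real. By \eqref{split},
\[
V^0=\begin{pmatrix}v\\-\Tp v/(qu_0)\end{pmatrix}\qquad\text{satisfies}\qquad JV^0=-\varepsilon\begin{pmatrix}\W v/u_0\\ \W\Tp v/q\end{pmatrix}.
\]
The matrices $J^{\pm1}$ are holomorphic off the two cuts. This relation therefore continues $V^0$ and $JV^0$ to the required domains, and $V^0$ spans $\mathcal S$. By \eqref{Tv},
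\begin{align}
V^0(\zeta_\infty)=\Omega_\delta^{-1}\begin{pmatrix}\psi\\-(\psi+\varepsilon p\check\psi)/q\end{pmatrix},\label{V0}
\end{align}
with $\theta$ given by \eqref{theta}. This vector is nonzero, because $\psi$ and $\check\psi$ have no common zero.

In the next two steps, $m$ is any nonzero solution of \eqref{inteq}, and $V$ is the corresponding vector from Lemma~\ref{lem:V}. Such a solution exists by (F1) and (F2).

\emph{Step 3: the case $\mathcal S=\{0\}$.} The functions $V$ and $V^\sharp$ are linearly independent, since they satisfy $JV=\pm\sigma_2\tilde V$ with opposite signs. No nontrivial combination of them vanishes at $\zeta_0$, because division by $\zeta-\zeta_0$ would then give a nonzero element of $\mathcal S$. Hence $\det\Psi\ne0$. By \eqref{detPsi} and (F2), $D_+\ne0$. By (F1), $\re\E\ne0$, so that $|\xi_\delta|\ne1$.

\emph{Step 4: the case $\kappa_j=\varepsilon p$.} The function $\det(V,V^0)=\det(JV,JV^0)$ is holomorphic on the sphere and vanishes at $\zeta=\infty$. It is therefore zero.

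Suppose that $V(\zeta_\infty)=0$. Then $JV=\sigma_2\tilde V$ gives $V(\zeta_0)=0$ as well. The vectors $V/(\zeta-\zeta_0)$ and $V/(\zeta-\zeta_\infty)$ would be independent elements of $\mathcal S$, which is impossible. Hence $V(\zeta_\infty)$ is a nonzero multiple of \eqref{V0}. By \eqref{values},
\[
\big(m(0):e^{-2U}m(\infty)\big)=\big(p\psi+\varepsilon\check\psi:-\mi q\psi\big).
\]
This ratio does not depend on the choice of $m$. By (F2) and (F3), $D_+$ and $D_-$ cannot both vanish. By (F1) and (F2), $\E=-\mi q\psi/(p\psi+\varepsilon\check\psi)$, where the value $\infty$ is allowed. Therefore
\begin{align}
\xi_\delta=\frac{\psi+\varepsilon w\check\psi}{w\psi+\varepsilon\check\psi},\qquad \xi_\delta+1=(1+w)\,\frac{\psi+\varepsilon\check\psi}{w\psi+\varepsilon\check\psi}.\label{onergo}
\end{align}
Since $\psi$ and $\check\psi$ are real and $w$ is not, the denominator is nonzero and $|\xi_\delta|=1$. Steps 3 and 4, together with Theorem~\ref{thm:spec}, prove (a). In the infinite case, $\eta_j\to0$ because $\Hk$ is compact for each $r<1$.

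\emph{Step 5: the rings.} The function $\psi_\varepsilon=\psi+\varepsilon\check\psi$ is a nontrivial real solution of \eqref{heun}, even for $\varepsilon=1$ and odd for $\varepsilon=-1$. By the positivity in Lemma~\ref{lem:ode},
\[
(\Delta\psi_\varepsilon\psi_\varepsilon')'=\Delta(\psi_\varepsilon')^2+\psi_\varepsilon(\Delta\psi_\varepsilon')'>0.
\]
By parity, $\psi_\varepsilon\psi_\varepsilon'$ vanishes at $\theta=0$, and hence nowhere else. The odd solution thus vanishes only at $\theta=0$. The even solution has zero derivative there, so it has no zero at all. By \eqref{onergo}, $\xi_\delta=-1$ precisely when $\kappa_j=-p$ and $y=0$. Theorem~\ref{thm:spec}(b) now gives the first statement of (b).

There are three cases in the count.
\begin{itemize}
\item If $p\ge|\sin\pi\delta|$, then $j\le N$, and the sign of $(1-\delta)_{j-1}$ is $(-1)^{j-1}$. There are $\lfloor N/2\rfloor$ rings.
\item If $p<\sin\pi\delta$, then $2l<\delta<2l+1$ for an integer $l$. The sign is negative exactly for $j=2,4,\dots,2l$, so there are $l$ rings.
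\item If $p<-\sin\pi\delta$, then $\lfloor\delta\rfloor$ is odd, and the sign is negative for all large $j$.
\end{itemize}
In the first two cases, the number equals $\lfloor\delta/2+1/4\rfloor$.

\emph{Step 6: the curvature.} Away from the rings, $E$ is finite and analytic, and Theorem~\ref{thm:CGMS} applies.

Near a ring, put $Z=\xi_\delta+1$. The odd solution has a simple zero at $\theta=0$, so \eqref{onergo} and Step 1 give $dZ\ne0$. The Ernst equation gives $(\nabla Z)^2=0$ at the ring. Thus $Z_z=\pm\mi Z_\rho\ne0$ there, and $Z$ is a local coordinate in the $(\rho,z)$ plane.

The quadratures for $fe^\mu$ are invariant under $\xi\mapsto-\xi$, and $f=(|\xi|^2-1)/|\xi+1|^2$. Hence $e^\mu/|\xi+1|^2$ is also invariant. Theorem~\ref{thm:CGMS}, applied to $-\xi_\delta$, then shows that $\mu-2\ln|Z|$ is smooth at the ring.

Let $\nu_1$ and $\nu_2$ be the values of $\frac12\nabla^2Z$ and $Z_\rho/\rho$ at the ring. The Ernst equation gives $(\nabla Z)^2=\nu_1(Z+Z^*)+O(|Z|^2)$. Consequently,
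\[
\mu_{\rho\rho}+\mu_{zz}=2\re\left(\frac{\nu_1-\nu_2}Z-\frac{\nu_1Z^*}{Z^2}\right)+O(1).
\]
The two terms are different harmonics in $\arg Z$, and they cannot both vanish because $\nu_2\ne0$. The Gauss curvature $-\frac12e^{-\mu}(\mu_{\rho\rho}+\mu_{zz})$ of the meridional plane therefore grows like $|Z|^{-3}$ in all but finitely many directions.

This plane is fixed by the isometry $(t,\varphi)\mapsto(-t,-\varphi)$. It is thus totally geodesic, and the self-dual part of its area form is an eigenvector of the Weyl tensor. Up to a constant factor, the Gauss curvature is the real part of the corresponding eigenvalue. Hence at least one of the two complex polynomial invariants of the Weyl tensor is unbounded.
\end{proof}

As a check, take $\delta=2$. The nonzero block of $\Hk$ is
\[
\begin{pmatrix}2r(1-r^2)&-r^2\\-r^2&0\end{pmatrix}.
\]
In the equatorial plane $r=1/x$, and the condition that $-p$ be an eigenvalue becomes $p^2x^4+2px(x^2-1)-1=0$. This is the known equation of the Tomimatsu--Sato ring \cite{TS,KH}.

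The same operator solves Cosgrove's equation.

\begin{corollary}\label{cor}
For every $\delta>0$, the problem \eqref{cosgrove} is solved by
\begin{align}
H_4(\eta)=\eta(1+\eta)\,\frac{d}{d\eta}\ln\left|\det\big(1-p^{-2}\Hk^2\big)\right|.
\end{align}
\end{corollary}

\begin{proof}
First let $\delta=n$, and fix $\eta$. Dale's determinant $A_n$ is a polynomial of degree at most $n$ in $p^{-2}$. By Theorems~\ref{thm:Dale}, \ref{thm:toda}(a) and \ref{thm:main}(a), it vanishes at the $n$ distinct values $p^{-2}=\kappa_j^{-2}$. At $p^{-2}=0$ its entries are $\int_{-1}^\eta t^{i+j}dt$, so it equals $(1+\eta)^{n^2}$ times the Hilbert determinant. Hence $A_n/(1+\eta)^{n^2}$ is a constant multiple of $\det(1-p^{-2}\Hk^2)$, and Theorem~\ref{thm:Dale} proves the claim for integers.

By \eqref{entries}, $\det(1-p^{-2}\Hk^2)=1-\delta^2r^2/p^2+O(r^4)$ is analytic for $|r|<1$, and its Taylor coefficients are polynomials in $\delta$. This expansion gives the boundary condition. The differential equation extends to all $\delta$ as in the proof of Theorem~\ref{thm:toda}(b).
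\end{proof}

\section{Conclusion}

The determinants \eqref{D} continue the Yamazaki--Hori solution, with its Toda and bilinear structure, to all real $\delta$. Its ergosurfaces and ring singularities are governed by the single Hankel matrix \eqref{entries}. An ergosurface occurs when $p$ or $-p$ is an eigenvalue, and it carries a ring exactly in the second case. For $\delta=n$, the exterior region contains $\lfloor n/2\rfloor$ rings, all of them equatorial. For real $\delta>0$, it is free of rings precisely when $\delta\le1$, or when $1<\delta<3/2$ and $p\ge|\sin\pi\delta|$.

We have not treated the geometry of the boundary $x=1$, the range $|q|\ge1$, or the singular set for non-constant $h$. The last problem requires a new idea, because the commuting operator of Lemma~\ref{lem:ode} uses the fact that $h$ is constant.

\begin{thebibliography}{99}
\bibitem{Ernst} F.~J. Ernst, Phys. Rev. 167 (1968) 1175.
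\bibitem{TS} A.~Tomimatsu, H.~Sato, Phys. Rev. Lett. 29 (1972) 1344; Prog. Theor. Phys. 50 (1973) 95.
\bibitem{YH} M.~Yamazaki, S.~Hori, Prog. Theor. Phys. 57 (1977) 696; M.~Yamazaki, J. Math. Phys. 18 (1977) 2502; S.~Hori, Prog. Theor. Phys. 59 (1978) 1870.
\bibitem{Vein} P.~R. Vein, Linear Multilinear Algebra 12 (1983) 329.
\bibitem{M} A.~R. Melikyan, On the Yamazaki--Hori solution of the Ernst equation, arXiv:2507.11215.
\bibitem{Nak} A.~Nakamura, J. Phys. Soc. Jpn. 62 (1993) 368.
\bibitem{FKY} T.~Fukuyama, K.~Kamimura, S.~Yu, J. Phys. Soc. Jpn. 64 (1995) 3201; T.~Fukuyama, K.~Koizumi, J. Phys. A 44 (2011) 345201.
\bibitem{NO} A.~Nakamura, Y.~Ohta, J. Phys. Soc. Jpn. 60 (1991) 1835.
\bibitem{MP1} A.~R. Melikyan, A.~Pinzul, Pfaffian solutions to the Ernst equation, arXiv:2610.27420.
\bibitem{MP2} A.~R. Melikyan, A.~Pinzul, A proof of Nakamura's conjecture, arXiv:2611.19558.
\bibitem{MP3} A.~R. Melikyan, A.~Pinzul, Bilinear Ernst equations: Projective structure and Pfaffian solutions, arXiv:2612.25680.
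\bibitem{Cos} C.~M. Cosgrove, J. Phys. A 10 (1977) 1481.
\bibitem{Hori} S.~Hori, Prog. Theor. Phys. 95 (1996) 65, 557, 1097; 96 (1996) 327.
\bibitem{Dale} P.~Dale, Proc. R. Soc. Lond. A 362 (1978) 463.
\bibitem{SM} A.~de Medeiros da Silva, A.~R. Melikyan, Painlev\'e VI and orthogonal polynomials with discontinuous weights in stationary axisymmetric gravity, arXiv:2611.36667.
\bibitem{KH} H.~Kodama, W.~Hikida, Class. Quantum Grav. 20 (2003) 5121.
\bibitem{Batic} D.~Batic, Universe 9 (2023) 77.
\bibitem{CGMS} P.~T. Chru\'sciel, G.-M. Greuel, R.~Meinel, S.~J. Szybka, The Ernst equation and ergosurfaces, Class. Quantum Grav. 23 (2006) 4399, arXiv:gr-qc/0603041.
\bibitem{HE} I.~Hauser, F.~J. Ernst, J. Math. Phys. 21 (1980) 1126.
\bibitem{Ward} R.~S. Ward, Gen. Relativ. Gravit. 15 (1983) 105.
\bibitem{Sib} N.~R. Sibgatullin, Oscillations and Waves in Strong Gravitational and Electromagnetic Fields, Springer, Berlin, 1991.
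\bibitem{Neu} G.~Neugebauer, J. Phys. A 13 (1980) L19.
\bibitem{DH} W.~Dietz, C.~Hoenselaers, Proc. R. Soc. Lond. A 382 (1982) 221.
\bibitem{SP} D.~Slepian, H.~O. Pollak, Bell Syst. Tech. J. 40 (1961) 43.
\bibitem{Magnus} W.~Magnus, Amer. J. Math. 72 (1950) 699. For the shifted Hilbert matrix, see M.~Rosenblum, Proc. Amer. Math. Soc. 9 (1958) 581.
\bibitem{AAK} V.~M. Adamyan, D.~Z. Arov, M.~G. Krein, Math. USSR Sb. 15 (1971) 31.
\bibitem{CC} M.~C. C\^amara, G.~L. Cardoso, Riemann--Hilbert problems, Toeplitz operators and ergosurfaces, arXiv:2404.03373.
\end{thebibliography}

\end{document}
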